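# Solitary Waves at Every Speed below the Roton Speed in Dipolar Bose-Einstein Condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on quasi-two-dimensional dipolar condensates has revealed solitary waves that turn from vortex dipoles into rotons as they speed up. In this work we first prove that a finite-energy solitary wave moving perpendicularly to the polarisation exists at *every* speed below the roton speed. This holds for any confinement length, any relative dipolar strength $0\le\epsilon_{dd}<1$ and any tilt $\pi/4\le\alpha\le\pi/2$. The key step is a bound on the total energy in terms of the transverse kinetic energy alone. We then show that slow waves must have an almost empty core, and that waves of vanishing amplitude must concentrate on the roton wave vector, in line with Feynman's picture.

*Introduction.* A superfluid can carry localised disturbances that travel without losing energy. Feynman suggested that the smallest vortex rings in helium end their lives as rotons [1]. Jones and Roberts computed the solitary waves of the Gross-Pitaevskii equation with contact interactions, which has no roton, and found a family running from slow vortex pairs to sound pulses [2]. Berloff and Roberts later studied such waves in nonlocal models of helium [3].

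Flattened dipolar gases have a tunable and anisotropic roton [4,5]. In this setting Villois, Onorato and Proment followed the Jones-Roberts family numerically, for one choice of parameters [6]. For motion perpendicular to the polarisation, they observed that it turns into a roton wave packet at the Landau critical speed.

Whether a wave exists at each subcritical speed is a delicate question in the plane, even for contact interactions. Minimisation at fixed momentum does not prescribe the speed [7], and the method that gives all speeds in three dimensions fails in two [8]. Bellazzini and Ruiz obtained almost every subsonic speed [9], and Gui, Lai, Qin and Wei have recently obtained all of them [10]. Their proof bounds the energy by the action and the Morse index. It rests on classifying the stable solutions of an ordinary differential equation, a tool that is unavailable for nonlocal interactions. The published existence theory for nonlocal interactions that we know of is one-dimensional [11,12].

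In this Letter we prove existence at every speed below the Landau speed for a class of planar nonlocal equations, which includes the dipolar gas moving in its roton direction. The proof uses neither a Morse index nor any classification of one-dimensional solutions.

*Theoretical model.* We use the model of Refs. [5,6], with background density $n$, contact and dipolar couplings $g_{\rm c}$ and $g_{\rm d}$, and confinement length $l_z$. The dipoles lie in the $x$-$z$ plane at an angle $\alpha$ from the $z$-axis. Lengths are measured in units of $\hbar/\sqrt{2mg_{\rm c}n}$, times in units of $\hbar/(g_{\rm c}n)$ and densities in units of $n$. After removing the chemical potential,

$$i\partial_t\Psi=-\nabla^2\Psi+\Psi\,W(|\Psi|^2-1).\tag{1}$$

Here $W$ is the Fourier multiplier

$$\hat W(\mathbf k)=1-\epsilon_{dd}+\frac{3\epsilon_{dd}}{\sqrt\pi}\int_{\mathbb R}e^{-t^2}\,\frac{q_x^2\sin^2\alpha+t^2\cos^2\alpha}{t^2+q^2}\,dt,\tag{2}$$

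with $\mathbf q=\mathbf k l_z/\sqrt2$ and $\epsilon_{dd}=4\pi g_{\rm d}/(3g_{\rm c})$. The usual form follows from $\int_{\mathbb R}e^{-t^2}(t^2+q^2)^{-1}dt=\pi e^{q^2}{\rm erfc}(q)/q$.

We work with any real, even, continuous symbol that is smooth away from the origin and satisfies:

- **(H1)** $\hat W$ is bounded and $\hat W\ge w>0$.
- **(H2)** $|\partial^\gamma\hat W|\le C_\gamma|\mathbf k|^{1-|\gamma|}/(1+|\mathbf k|)$ for $|\gamma|\ge1$.
- **(H3)** $k_x\,\partial\hat W/\partial k_x\ge0$.

Section A of the Supplemental Material (SM) shows that (2) satisfies these, with $w=1-\epsilon_{dd}$, whenever

$$0\le\epsilon_{dd}<1,\qquad \pi/4\le\alpha\le\pi/2,\qquad l_z>0.\tag{3}$$

Reference [6] takes $\alpha=\pi/4$ and $\beta=0.9$, and identifies $\beta$ with $\epsilon_{dd}$ in a footnote. On that reading its parameters satisfy (3). Its displayed equations would instead give $\epsilon_{dd}=4\pi\beta/3>1$, which we do not cover.

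The Bogoliubov relation is $\omega_{\rm Bog}^2=|\mathbf k|^2(|\mathbf k|^2+2\hat W)$, and the phonon speed is $c_{\rm ph}=(2\hat W(0))^{1/2}$. By (H3), the Landau speed along $y$ is given by

$$c_L^2=\inf_{\mathbf k}\frac{\omega_{\rm Bog}^2}{k_y^2}=\min_{k_y}\,\big[k_y^2+2\hat W(0,k_y)\big].\tag{4}$$

For the kernel (2) with $\epsilon_{dd}>0$ and $\alpha<\pi/2$, the minimum is attained only at $k_y=\pm k_{\rm rot}\neq0$. Then $c_L$ is the roton speed $c_{\rm rot}<c_{\rm ph}$.

Setting $\Psi=\psi(x,y-vt)$, $\rho=|\psi|^2$ and $\eta=1-\rho$ gives

$$\nabla^2\psi-iv\,\partial_y\psi+\psi\,W\eta=0.\tag{5}$$

A *solitary wave* is a nonconstant solution of (5) on $\mathbb R^2$ with finite energy

$$E=\tfrac12\int|\nabla\psi|^2+\tfrac14\int\eta\,W\eta .$$

*Analytical methods.* Solutions are critical points of the action $E-vP$, where $P=\frac12\int j_y$ and $\mathbf j={\rm Im}(\bar\psi\nabla\psi)$. We find them by a mountain-pass argument [13] on large tori, a setting also used in [7]. Following Jeanjean [14], we treat a dilation as an extra unknown. We also add a small concave penalty on the energy, which takes the place of the monotonicity argument in [9]. This gives waves with speeds tending to any prescribed $v$ and with $\int|\partial_x\psi|^2$ bounded. The underlying dilation identity appears in [8,9] and, for nonlocal equations, in [15].

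The difficulty is that these waves could stretch into ever longer stripes parallel to $x$. Such stripes cost energy but, apparently, no transverse kinetic energy. Heuristically, however, the end of a stripe acts on the far field like a fractional vortex. Its strength is set by a quantity that is positive on average, so $\int|\partial_x\psi|^2$ grows with the logarithm of the length. This is reminiscent of the formula that fixes the far-field dipole of a contact wave by its energy and momentum [2,16]. In the SM we make the argument rigorous by combining the conservation laws at a corner of the disturbed region.

*Analytical results.* Throughout we assume (H1)–(H3).

**Theorem 1.** *For every $v\in(0,c_L)$, Eq. (5) has a smooth solitary wave. In particular, under (3) the dipolar condensate has a solitary wave moving along $y$ at every speed below its Landau speed.*

The theorem follows from an estimate that holds for all solitary waves, however they were obtained.

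**Theorem 2.** *Let $0<v_1\le v_2<c_L$ and $M>0$. There is a constant $C$ such that every solitary wave with $v\in[v_1,v_2]$ and $\|\partial_x\psi\|_{L^2}\le M$ has $E\le C$.*

For $\hat W\equiv1$, Theorem 1 recovers the existence statement of [10] by a different route. The estimate in [10] is linear in the action and the index. Ours is not explicit, but it needs no index and allows a roton.

We next constrain the two ends of the speed interval.

**Theorem 3.** *There are $d_0,C>0$, depending only on $W$, such that every solitary wave with $0<v<c_L$ has the following properties.*

*(i) $\inf|\psi|^2\le v/\sqrt{2w}$.*

*(ii) If $d=\sup|\eta|\le d_0$, then*

$$\big\langle\,|\mathbf k|^2+2\hat W(\mathbf k)-v^2\,\big\rangle\le Cd,\tag{6}$$

*where the average is taken over the normalised spectrum $|\hat\eta|^2$.*

For the dipolar kernel, (6) and Eq. (S1) of the SM give

$$c_{\rm rot}^2-v^2+\big\langle\,k_x^2+(|k_y|-k_{\rm rot})^2\,\big\rangle\le C\sup|\eta| .$$

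So if the amplitude tends to zero along a family of solitary waves, the speed tends to $c_{\rm rot}$ and the spectrum collapses onto $(0,\pm k_{\rm rot})$. A solitary wave moving in this direction can fade into rotons only, never into phonons.

*Conclusions and outlook.* We have shown that solitary waves occupy the whole interval of speeds allowed by Landau's criterion, throughout the parameter region (3). Slow waves have almost empty cores, and fading waves are roton packets.

We have not proved that these waves form a continuous branch, that they are stable, or that the slow ones carry quantised vortices. Nor have we proved that the waves of Theorem 1 do fade as $v\to c_{\rm rot}$. The evidence in [6] on these points is numerical. Our method does not cover $\epsilon_{dd}\ge1$, where (H1) fails. It also leaves out $\alpha<\pi/4$ and motion along the polarisation, where the monotonicity in (H3) fails.

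## Supplemental Material

We write $\mathbf r=(x,y)$, $\|\cdot\|$ for the $L^2$ norm, and $\mathcal E=|\nabla\psi|^2+\eta^2$. By (H1), $E$ is comparable to $\int\mathcal E$. A *solution* is a weak solution of (5) with $0<v<c_L$ for which $|\nabla\psi|^2+|\psi|^4$ is uniformly locally integrable. This includes finite-energy and periodic solutions.

### A. The dipolar kernel

The fraction in (2) lies in $[0,1]$, which gives (H1). It is homogeneous of degree zero in $(t,\mathbf q)$. Its first $\mathbf q$-derivatives are $O(q/(t^2+q^2))$, and those of order $|\gamma|\ge2$ are $O((t^2+q^2)^{-|\gamma|/2})$. Integrating in $t$ gives (H2). Its derivative with respect to $q_x^2$ is

$$\frac{q_y^2\sin^2\alpha-t^2\cos2\alpha}{(t^2+q^2)^2},$$

which is nonnegative under (3). This gives (H3).

On the $k_y$-axis,

$$\hat W(0,k_y)=1-\epsilon_{dd}+6\epsilon_{dd}\cos^2\alpha\int_0^\infty u\,e^{-u^2-2|q_y|u}\,du .$$

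This is convex in $|k_y|$, with negative slope at $0$ when $\epsilon_{dd}\cos^2\alpha>0$. Hence $k_{\rm rot}>0$ is unique and, using (H3),

$$|\mathbf k|^2+2\hat W(\mathbf k)\ge c_{\rm rot}^2+k_x^2+(|k_y|-k_{\rm rot})^2.\tag{S1}$$

### B. Weights and regularity

For $R\ge1$ let $\chi_R=(1+|\mathbf r|^2/R^2)^{-3/4}$, and put $\Omega=\chi_1^2$.

**Lemma 1.** *If $|\varphi|\le\chi_R$ and $|\nabla\varphi|\le\chi_R/R$, then*

$$\|[W,\varphi]u\|\le CR^{-1}\log(2+R)\,\|\chi_Ru\|.$$

*Proof.* Decompose $\hat W-\hat W(0)$ dyadically. By (H2), the piece at frequency $2^n$ has kernel bounded by $C\min(2^n,1)4^n(1+2^n|\mathbf z|)^{-4}$. Summing, the kernel $K$ of $W$ obeys $|K(\mathbf z)|\le C|\mathbf z|^{-2}(1+|\mathbf z|)^{-1}$ for $\mathbf z\ne0$. The commutator has kernel $K(\mathbf r-\mathbf r')(\varphi(\mathbf r')-\varphi(\mathbf r))$.

For $|\mathbf r-\mathbf r'|\le R$, use $|\varphi(\mathbf r')-\varphi(\mathbf r)|\le C|\mathbf r-\mathbf r'|\chi_R(\mathbf r')/R$ and Young's inequality.

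For the rest, put $K_R=|\mathbf z|^{-3}\mathbf 1_{|\mathbf z|>R}$. Then $\|K_R\|_{L^1}\le C/R$ and $K_R*\chi_R^2\le C\chi_R^2/R$. Young's inequality handles the term with $\varphi(\mathbf r')$. For the term with $\varphi(\mathbf r)$, Cauchy-Schwarz gives

$$\int\chi_R^2(K_R*|u|)^2\le\|K_R\|_{L^1}\int(K_R*\chi_R^2)|u|^2\le CR^{-2}\|\chi_Ru\|^2 .\qquad\square$$

In particular $\|\chi_RWu\|\le C\|\chi_Ru\|$, and the same holds for translates of $\chi_R$. So $W$ acts on uniformly locally square-integrable functions, and it is continuous under bounded local convergence. On periodic functions it is the usual multiplier.

**Lemma 2.** *Solutions are smooth. The functions $\psi$ and $W\eta$, and each of their derivatives, are bounded by constants depending only on $W$.*

*Proof.* Let $\chi$ be a translate of $\chi_R$. Testing (5) with $\chi^2\bar\psi$ gives

$$\int\chi^2(|\nabla\psi|^2+\rho W\rho)=\int\chi^2\big(\hat W(0)\rho+vj_y\big)-{\rm Re}\int\bar\psi\,\nabla\psi\cdot\nabla\chi^2 .$$

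For $R$ large and fixed, (H1) and Lemma 1 give $\int\chi^2\rho W\rho\ge\frac w2\int\chi^2\rho^2$. Hence $\int\chi^2(|\nabla\psi|^2+\rho^2)\le C$.

In uniformly local spaces, $W\eta$ is then bounded in $L^2$ and $\psi W\eta$ in $L^{3/2}$. So $\psi$ is bounded in $W^{2,3/2}\subset L^\infty$, and then in $H^2$. Since $W$ commutes with derivatives and $H^n$ is an algebra for $n\ge2$, induction completes the proof. $\square$

Thus every sequence of solutions has a subsequence that converges locally, with all derivatives, to a solution of (5) at the limiting speed.

### C. Conservation laws

Define

$$f=j_y+\tfrac v2\eta,\qquad Q=|\nabla\psi|^2+\eta W\eta,\qquad \mathcal L=-\nabla^2+2W-v^2 .$$

Multiplying (5) by $\bar\psi$ and taking imaginary and real parts gives

$$\partial_yf+\partial_xj_x=0,\tag{S2}$$

$$W\eta+vj_y-\tfrac12\nabla^2\eta=Q,\quad\text{that is,}\quad\mathcal L\eta=2Q-2vf.\tag{S3}$$

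Multiplying by $2\partial_x\bar\psi$ and taking the real part gives

$$v\,\partial_xj_y=\partial_x\big(|\nabla\psi|^2-2|\partial_x\psi|^2\big)+(\partial_x\eta)W\eta+\partial_y(vj_x-2\tau),\tag{S4}$$

where $\tau={\rm Re}(\partial_x\bar\psi\,\partial_y\psi)$.

Let $a=v^2/c_{\rm ph}^2\in(0,1)$ and $N=\hat W(0)-W+\frac12\nabla^2$. By (S3), $vf=(1-a)vj_y+aQ+aN\eta$. Differentiating in $x$ and inserting (S4) yields the central identity

$$v\,\partial_xf=\partial_xS+\tfrac{1-a}2\,\Gamma+\nabla\cdot\mathbf g,\tag{S5}$$

where

$$S=|\nabla\psi|^2+\tfrac{1+a}2\,\eta W\eta,\qquad\Gamma=(\partial_x\eta)W\eta-\eta W\partial_x\eta,$$

$$\nabla\cdot\mathbf g=(1-a)\big[\partial_y(vj_x-2\tau)-2\partial_x|\partial_x\psi|^2\big]+aN\partial_x\eta .$$

Suppose that $\|\partial_x\psi\|\le M$. Differentiating (5) in $x$ and using Lemma 2 gives $\|\partial_x\psi\|_{H^2}\le CM$. The symbol of $N$ is $O(|\mathbf k|+|\mathbf k|^2)$, so $\mathbf g$ can be chosen with

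$$\|\mathbf g\|+\|j_x\|+\|\partial_xf\|+\|\partial_x\eta\|\le CM.\tag{S6}$$

Since $W$ is symmetric, for smooth bounded $\varphi$ with $\varphi\eta\in L^2$ we also have

$$\int\varphi\,\Gamma=\int(\partial_x\eta)\,[\varphi,W]\eta.\tag{S7}$$

Fix $v_1,v_2,M$ as in Theorem 2. Until the end of Sec. E, speeds lie in $[v_1,v_2]$ and constants may depend on these numbers. Put $h=f^2+|\partial_x\psi|^2$.

**Lemma 3.** *There is $\delta\in(0,\frac12]$ such that every solution satisfies, with $\mathcal B=\{|\eta|>\delta\}$,*

$$\Omega*\mathcal E\le C\,\Omega*(h+\mathbf 1_{\mathcal B}).\tag{S8}$$

*Proof.* By (H3) and (4), the symbol of $\mathcal L$ is at least $c_L^2-v_2^2$. It is also at least $|\mathbf k|^2-v_2^2$, so it exceeds a positive multiple of $1+|\mathbf k|^2$. Let $\chi$ be a translate of $\chi_R$ with $R$ large and fixed. Lemma 1 and (S3) give

$$\int\chi^2(\eta^2+|\nabla\eta|^2)\le C\int\chi^2\eta\,\mathcal L\eta\le C\int\chi^2|\eta|\,(|Q|+|f|).$$

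On $\mathcal B$, both $\eta Q$ and $\mathcal E$ are bounded, by Lemma 2. Off $\mathcal B$ we have $|\eta Q|\le\delta(|\nabla\psi|^2+|\eta||W\eta|)$ and

$$|\nabla\psi|^2=\frac{|\nabla\eta|^2/4+|\mathbf j|^2}{\rho}\le C(\eta^2+|\nabla\eta|^2+h).\tag{S9}$$

As $\|\chi W\eta\|\le C\|\chi\eta\|$, the terms in $\eta$ and $\nabla\eta$ can be absorbed when $\delta$ is small. Using (S9) again gives $\int\chi^2\mathcal E\le C\int\chi^2(h+\mathbf 1_{\mathcal B})$. Finally, $\chi_R^2$ is comparable to $\Omega$. $\square$

### D. Exclusion of semi-infinite stripes

Let $\mathcal X$ be the closure, under local smooth convergence, of the finite-energy solutions with $v\in[v_1,v_2]$ and $\|\partial_x\psi\|\le M$. It is translation invariant and sequentially compact. Its elements satisfy $\|\partial_x\psi\|\le M$, but they may have infinite energy.

**Lemma 4.** *For $\psi\in\mathcal X$, $\int\chi_R^2h=o(R)$ as $R\to\infty$, and $\Omega*h\to0$ at infinity.*

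*Proof.* For a finite-energy solution, $f\in L^2$, and (S2) gives $\frac d{dy}\int f^2dx=2\int j_x\,\partial_xf\,dx$. Therefore

$$\sup_y\int f^2dx\le2\|\partial_xf\|\,\|j_x\|.\tag{S10}$$

The same holds for linear combinations of such pairs $(f,j_x)$.

Let finite-energy solutions $\psi_n$ converge to $\psi$. By (S6), $(\partial_xf_n,j_{x,n})$ converges weakly in $L^2$. By Mazur's lemma, convex combinations of tails of this sequence converge strongly. The corresponding combinations of the $f_n$ lie in $L^2$ and converge locally to $f$. By (S10), they are Cauchy in $L^\infty_yL^2_x$.

So for each $\sigma>0$ we can write $f=f'+f''$ with $f'\in L^2$ and $\sup_y\int f''^2dx\le\sigma$. The part $f''$ contributes at most $C\sigma R$ to $\int\chi_R^2h$ and at most $C\sigma$ to $\Omega*h$. Since $f'$ and $\partial_x\psi$ lie in $L^2$, both claims follow. $\square$

**Lemma 5.** *If $\psi\in\mathcal X$ has $|\eta|\le\delta$ on the half-plane $H=\{x+y>0\}$, then $\eta\to0$ at infinity.*

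*Proof.* Put $U(R)=\int\chi_R^2\mathcal E$, which is $O(R^2)$ by Lemma 2. All limits below are as $R\to\infty$.

*Step 1: little energy lies in $H$.* Let $D$ be a closed disc in $H$, and let $RD$ be its dilate. The function $\Omega*\mathbf 1_{RD}$ is bounded below on $RD$. It is at most $C\chi_R^2$ everywhere, and at most $C\chi_R^2/R$ outside $H$. Integrate (S8) over $RD$, and use $\mathcal B\cap H=\emptyset$, $\mathbf 1_{\mathcal B}\le\mathcal E/\delta^2$ and Lemma 4. This gives

$$\int_{RD}\mathcal E\le o(R)+CU/R=o(R+U).$$

Since $\|W\eta\|_{L^2(RD)}\le CU^{1/2}$, it follows that

$$\int_{RD}|S|=o(R+U).\tag{S11}$$

*Step 2: comparison of four discs.* Take a smooth $\zeta$ that equals $1$ on the unit disc and is supported in the disc of radius $2$. Set

$$\varphi(x,y)=\int_{x-4}^x\int_{y-4}^y\zeta^2(x',y')\,dy'dx' .$$

Then $\varphi$ has compact support, and

$$\partial_x\partial_y\varphi=\zeta^2(x,y)-\zeta^2(x-4,y)-\zeta^2(x,y-4)+\zeta^2(x-4,y-4).$$

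The last three terms are supported in closed discs inside $H$.

By (S2) and (S5),

$$\partial_x\partial_yS=-v\,\partial_x^2j_x-\partial_y\nabla\cdot\mathbf g-\tfrac{1-a}2\,\partial_y\Gamma .$$

Test this with $R^2\varphi(\mathbf r/R)$. The terms with $j_x$ and $\mathbf g$ are $o(R)$. Indeed these functions lie in $L^2$, and $R^{-1}\phi(\mathbf r/R)\rightharpoonup0$ in $L^2$ for every test function $\phi$. By (S7) and Lemma 1, the term with $\Gamma$ is at most $C\log(2+R)\,U^{1/2}=o(R+U)$. Together with (S11), this gives

$$\int\zeta^2(\mathbf r/R)\,S=o(R+U).$$

By (H1) and Lemma 1, the left side is at least $C^{-1}\int_{|\mathbf r|<R}\mathcal E-o(U)$. Hence

$$\int_{|\mathbf r|<R}\mathcal E=o(R+U(R)).\tag{S12}$$

*Step 3: $U(R)=o(R)$.* Let $Y=\sup_{r\ge R}U(r)/r^2<\infty$. We have $\chi_r^2\le C\sum_{n\ge0}8^{-n}\mathbf 1_{|\mathbf r|<2^nr}$. So (S12) gives, for $r\ge R$ and some $\sigma_R\to0$,

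$$U(r)\le\sigma_R\sum_{n\ge0}8^{-n}\big(2^nr+4^nr^2Y\big)\le2\sigma_R(r+r^2Y).$$

Thus $Y\le2\sigma_R(R^{-1}+Y)$. For large $R$ this gives $U(R)\le R^2Y\le4\sigma_RR$.

*Step 4: $\mathcal B$ is bounded.* Since $\eta$ is bounded and Lipschitz, $\eta^4\le C\,\Omega*\mathcal E$. By (S8) and Lemma 4,

$$\eta(\mathbf r)^4\le o(1)+\frac{C}{1+{\rm dist}(\mathbf r,\mathcal B)}\qquad(|\mathbf r|\to\infty).\tag{S13}$$

So there is $b\ge1$ such that every sufficiently distant point with $|\eta|>\delta/2$ lies within distance $b$ of $\mathcal B$. Also $\partial_x\eta\to0$ at infinity, since it is Lipschitz and lies in $L^2$. Hence, for every distant $\mathbf r\in\mathcal B$, there is a point of $\mathcal B$ within distance $b$ of $\mathbf r+(3b,0)$.

Iterate this $\lfloor|\mathbf r|/8b\rfloor$ times. The points obtained stay within $|\mathbf r|/2$ of $\mathbf r$ and are at least $2b$ apart. A disc of radius $b$ around each carries a fixed positive amount of $\int\mathcal E$. Thus $U(|\mathbf r|)\ge|\mathbf r|/C$, which contradicts Step 3 if $\mathcal B$ is unbounded. So $\mathcal B$ is bounded, and (S13) proves the lemma. $\square$

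### E. Proof of Theorem 2

*Step 1: the area of $\mathcal B$ is uniformly bounded.* Suppose that solitary waves $\psi_n$ satisfy the hypotheses and $|\mathcal B_n|\to\infty$. Each $\mathcal B_n$ is bounded, because $\eta_n$ is Lipschitz and lies in $L^2$. Passing to subsequences, we construct points $\mathbf r_n^m$ and radii $R_m$ for $m=1,2,\dots$, such that

$$\psi_n(\mathbf r_n^m+\cdot)\to\psi^m\in\mathcal X,\qquad|\eta^m|<\delta/2\ \text{ for }|\mathbf r|\ge R_m .$$

Given these for $i<m$, remove from $\mathcal B_n$ the discs of radius $R_i$ about $\mathbf r_n^i$. The remainder is nonempty for large $n$. Let $\mathbf r_n^m$ maximise $x+y$ on its closure. Then $|\eta_n(\mathbf r_n^m)|\ge\delta$, so the choice of $R_i$ forces $|\mathbf r_n^m-\mathbf r_n^i|\to\infty$. The limit therefore satisfies

$$|\eta^m(0)|\ge\delta,\qquad|\eta^m|\le\delta\ \text{ on }H.\tag{S14}$$

Lemma 5 supplies $R_m$.

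The centres separate, so Fatou's lemma gives $\sum_m\|\partial_x\psi^m\|^2\le M^2$. A subsequence of the $\psi^m$ thus converges to an element of $\mathcal X$ that satisfies (S14) and is independent of $x$. For this limit, $|\eta(x,0)|\ge\delta$ for all $x$, which contradicts Lemma 5.

*Step 2: the energy.* For a solitary wave, $|\hat S|\le CE$. As $\hat W$ is Lipschitz, $[e^{-i\mathbf k\cdot\mathbf r},W]$ has norm at most $C|\mathbf k|$ on $L^2$. So (S7) gives $|\hat\Gamma|\le C|\mathbf k|E^{1/2}$. The Fourier transforms of (S2) and (S5) then yield

$$|\hat f|\le C\big(1+E+|\hat{\mathbf g}|+|\hat j_x|\big).$$

We use this on the rectangle $|k_x|<\kappa$, $|k_y|<\kappa^2$. Outside it, (S2) gives $|\hat f|\le(|k_x\hat f|+|\hat j_x|)/\kappa$. By (S6),

$$\|f\|^2\le C\big[\kappa^3(1+E)^2+1+\kappa^{-2}\big].$$

Choose $\kappa=(1+E)^{-2/5}$ and integrate (S8) over the plane. This gives $E\le C[(1+E)^{4/5}+|\mathcal B|]$, and Step 1 completes the proof. $\square$

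### F. Proof of Theorem 3

Part (i) is trivial if $\inf\rho=0$, and (ii) assumes $\rho\ge\frac12$ once $d_0\le\frac12$. So let $\rho_0=\inf\rho\in(0,1]$ and write $\psi=ue^{i\theta}$ with $u=\sqrt\rho$. By (S2), the field $(j_x,f)$ is divergence free, hence orthogonal in $L^2$ to $\nabla\theta$:

$$\int\rho|\nabla\theta|^2=-\frac v2\int\eta\,\partial_y\theta,\qquad\text{equivalently}\qquad\int\frac{f^2+j_x^2}\rho=\frac v2\int\frac{\eta f}\rho.\tag{S15}$$

In particular, $\eta\equiv0$ forces $\psi$ to be constant.

(i) The real part of (5) reads $\nabla^2u/u-|\nabla\theta|^2+v\partial_y\theta+W\eta=0$. Multiplying by $\eta$ and using (S15) gives

$$\int(1+\rho^{-1})|\nabla u|^2+\int\eta W\eta=\int(1+\rho)|\nabla\theta|^2 .$$

By (S15) and Cauchy-Schwarz, $\int\rho|\nabla\theta|^2\le v^2\|\eta\|^2/(4\rho_0)$. Since $1+\rho\le2\rho/\rho_0$, we obtain $w\le v^2/(2\rho_0^2)$.

(ii) Multiply (S3) by $\eta$, and use (S15) with $\rho^{-1}=1+\eta/\rho$:

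$$\int\eta\,\mathcal L\eta+4\int\frac{f^2+j_x^2}\rho=2\int\eta Q+2v\int\frac{\eta^2f}\rho\le Cd\int\big(\eta^2+|\nabla\eta|^2+f^2+j_x^2\big).$$

We also have $\|\nabla\eta\|^2\le\int\eta\mathcal L\eta+v^2\|\eta\|^2$. For small $d$, absorption gives $\int\eta\mathcal L\eta\le Cd\|\eta\|^2$, which is (6). $\square$

The same proof of (ii) applies on a torus, with the same constants, provided that $\theta$ is periodic.

### G. Proof of Theorem 1

Fix $v\in(0,c_L)$ and $\sigma\in(0,1]$. Consider the torus with period $Le^s$ in $x$ and $L^2$ in $y$. Identify functions on it with functions on the torus $s=0$ by stretching $x$. On $H^1\times\mathbb R$ define

$$J(\psi,s)=E+\sigma\log(1+E)-vP+s^2 .$$

This functional is $C^1$, by (H2).

*Step 1: compactness.* Scaling gives

$$\partial_sP=P,\qquad\partial_sE=E-\|\partial_x\psi\|^2-\Pi .$$

Here $\Pi$ is the quadratic form in $\eta$ with symbol $\frac14k_x\partial\hat W/\partial k_x$, so $\Pi\ge0$ by (H3). With $\lambda=1+\sigma/(1+E)$,

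$$J-\partial_sJ+1=\lambda\big(\|\partial_x\psi\|^2+\Pi\big)+(s-1)^2+\sigma\Big[\log(1+E)-\frac E{1+E}\Big].\tag{S16}$$

All terms on the right are nonnegative. Along a Palais-Smale sequence, $s$ and $E$ are therefore bounded, and so is $\psi$ in $H^1$. The lower-order terms of $J'$ are compact on the torus, so the Palais-Smale condition holds.

*Step 2: mountain-pass geometry.* Near the circle $\{(e^{i\gamma},0)\}$ we may rotate the phase and write $\psi=1+p+iq$, with $p,q$ real and $q$ of zero mean. The quadratic part of $E-vP$ is

$$\int\Big[\tfrac12|\nabla p|^2+\tfrac12|\nabla q|^2+pWp-v\,p\,\partial_yq\Big].$$

It is coercive on the torus, since $v|k_y|<\omega_{\rm Bog}(\mathbf k)$ for $\mathbf k\neq0$. As $J\ge E-vP+s^2$, the functional $J$ is nonnegative near the circle, and has a positive lower bound at a small fixed distance from it.

Now let $\psi_0=1+\zeta\,(e^{ivy/4}-1)$. Here $\zeta$ is a cutoff with bounded gradient, equal to $1$ for $|\mathbf r|\le R$ and to $0$ for $|\mathbf r|\ge R+1$. For $R$ large and fixed, and $L>2R+2$,

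$$J(\psi_0,0)\le2E-vP\le-\frac{\pi v^2R^2}{16}+CR<0 .$$

Along the segment from $(1,0)$ to $(\psi_0,0)$, $J$ is at most a constant $J_0$ that is independent of $L$ and $\sigma$.

The mountain-pass theorem [13] gives a critical point with $0<J\le J_0$. It solves (5) at the speed $v/\lambda\in[v/(1+\sigma),v]$. By (S16), uniformly in $L$,

$$\|\partial_x\psi\|^2\le M^2:=J_0+1,\qquad|s|\le M+1,\qquad E\le C_\sigma .$$

The bounds on $J$ then give $|P|\le C_\sigma$ as well.

*Step 3: the amplitude does not vanish.* With $d_0\le\frac12$ and $C$ from Theorem 3, let $d_1=\min\{d_0,(c_L^2-v^2)/2C\}$. Suppose that $\sup|\eta|\le d_1$. Then the phase has winding numbers $n_x$ and $n_y$.

Cauchy-Schwarz gives $(2\pi n_x)^2\le2M^2e^s/L$. Moreover

$$2\pi n_yLe^s=\int\partial_y\theta=2P+\int\eta\,\partial_y\theta,$$

which is bounded independently of $L$. So for large $L$ both windings vanish, and $\theta$ is periodic.

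The symbol of $\mathcal L$ is at least $c_L^2-v^2$, so Sec. F forces $\psi$ to be a constant of modulus one. Then $\partial_sJ=2s=0$ and $J=0$, a contradiction. After a translation, therefore, $|\eta(0)|\ge d_1$.

*Step 4: the limits.* Let $L\to\infty$ at fixed $\sigma$. Lemma 2 and Fatou's lemma give a finite-energy solution $\psi_\sigma$ on $\mathbb R^2$. Its speed lies in $[v/(1+\sigma),v]$, and it satisfies $\|\partial_x\psi_\sigma\|\le M$ and $|\eta_\sigma(0)|\ge d_1$.

Theorem 2, applied on $[v/2,v]$, bounds $E(\psi_\sigma)$ independently of $\sigma$. Letting $\sigma\to0$ gives a smooth finite-energy solution at speed exactly $v$, with $|\eta(0)|\ge d_1$. A constant of finite energy has $\eta=0$, so this solution is a solitary wave. $\square$
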